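# Ergodicity of conservative Markov skew products: a short proof by first returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cirilo, Lima and Pujals stated that a conservative step skew product over a Markov shift is ergodic if and only if its fibre maps have no common non-trivial invariant set. We give a one-page proof that uses only a first-return map, approximation by cylinder sets and the Markov property. The statement as printed needs a hypothesis on the transition matrix: we prove it for every strictly irreducible matrix and show that it fails for every other irreducible matrix. For all irreducible matrices, the same proof determines the invariant sets and gives an exact criterion for ergodicity.

## 1. Introduction

### Setting

Let $S$ be a finite or countable set. Let $P=(p_{ij})$ be an irreducible stochastic matrix on $S$ with a stationary probability vector $\pi$, so that every $\pi_i>0$. Let $(\Omega,\mu,\sigma)$ be the associated two-sided Markov shift, and write $[j]=\{\omega:\omega_0=j\}$.

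Let $\Phi_i$, $i\in S$, be measure-preserving automorphisms of a $\sigma$-finite measure space $(Y,\nu)$. The skew product

$$F(\omega,y)=(\sigma\omega,\Phi_{\omega_0}y),\qquad F^{-1}(\omega,y)=(\sigma^{-1}\omega,\Phi_{\omega_{-1}}^{-1}y),$$

preserves $m=\mu\times\nu$. A set $W$ is *wandering* if the sets $F^{-k}W$, $k\ge0$, are pairwise disjoint. The map $F$ is *conservative* if every wandering set is null.

All sets are measurable, and equalities of sets hold modulo null sets. A set is *trivial* if it or its complement is null. A family of maps is *ergodic* if every set invariant under all of them is trivial.

The main theorem of Cirilo, Lima and Pujals [CLP, Theorem 1.2] is the following assertion, for finite $S$ and non-atomic standard $Y$.

> **(∗)** If $F$ is conservative, then $F$ is ergodic if and only if the family $\{\Phi_i\}$ is ergodic.

**In this generality (∗) is false**, even over a mixing shift. Take an ergodic automorphism $R$ of $Y$, and put

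$$P=\begin{pmatrix}1/2&1/2&0\\0&0&1\\1&0&0\end{pmatrix},\qquad \Phi_0=\mathrm{id},\quad\Phi_1=R,\quad\Phi_2=R^{-1}.\tag{1}$$

The family is ergodic, but each application of $R$ is undone at the next step. As Section 3 verifies, $F$ is conservative and not ergodic.

The missing hypothesis is a condition due to Bufetov. Join two states $j,j'$ if they have a common predecessor, that is, if $p_{ij}p_{ij'}>0$ for some $i$. The matrix $P$ is *strictly irreducible* if the resulting graph on $S$ is connected. This holds whenever some row of $P$ is positive, and so for all Bernoulli shifts.

### Results

A *path* is a sequence $\gamma=(i_0,\dots,i_r)$ of states whose successive transitions have positive probability. Put $\Phi_\gamma=\Phi_{i_{r-1}}\circ\dots\circ\Phi_{i_0}$.

**Theorem 1.** *Suppose that $F$ is conservative.*

**(a)** *The $F$-invariant sets are exactly the sets $\bigcup_j[j]\times B_j$ such that*

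$$\Phi_iB_i=B_j\quad\text{whenever }p_{ij}>0.\tag{2}$$

**(b)** *If $P$ is strictly irreducible, then $F$ is ergodic if and only if $\{\Phi_i\}$ is ergodic.*

**(c)** *For any irreducible $P$ and any state $o$, the map $F$ is ergodic if and only if the family $\{\Phi_\gamma:\gamma\text{ is a path from }o\text{ to }o\}$ is ergodic.*

**Proposition 2.** *Suppose that $P$ is not strictly irreducible. Let $(Y,\nu)$ be a non-zero non-atomic space, of finite or infinite measure, with an ergodic measure-preserving automorphism $R$. Then there is an ergodic family of maps $\Phi_i\in\{\mathrm{id},R,R^{-1}\}$ for which $F$ is conservative and not ergodic.*

Thus (b) proves (∗) for every transition matrix for which it is true. Parts (a) and (c) need no hypothesis beyond those of [CLP]. Section 4 recovers the application [CLP, Theorem 1.1] in full. The separate results of [CLP] on limit theorems and rational ergodicity are not treated here.

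### Previous results

For Bernoulli shifts and finite $\nu$, (∗) is Kakutani's theorem [K2]. As noted in [CLP], Woś [W] obtained the first infinite-measure version, over one-sided Bernoulli shifts.

For finite $\nu$ and finite Markov chains, Bufetov [B] proved that strict irreducibility is sufficient. Lummerzheim, Pogorzelski and Zimmermann [LPZ] extended this to general state spaces, still for finite $\nu$, and proved that the condition is necessary. The obstruction in Proposition 2 is therefore theirs. Their proof of sufficiency uses a theorem of Kowalski on eigenfunctions of the Perron–Frobenius operator. For translations of a torus, a criterion in terms of cycles, like (c), appears in [T].

For Markov shifts and infinite $\nu$, the only written treatment I know is [CLP, §§2.1, 2.2 and 3]. It constructs measures on stable and unstable sets. It then proves a distortion lemma, a saturation lemma and a density theorem, the last by martingale convergence. Finally it transports density points using Egorov's theorem and recurrence.

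There are also two general methods for such problems. The Hopf argument (see [C]) rests, in infinite measure, on the ratio ergodic theorem. Alternatively, one can pass to the one-sided system by the theory of natural extensions (see [Aa, Chapter 3]) and analyse its invariant functions by martingale convergence.

### What is new

The main contribution is the proof in Section 2. It needs no measures on stable or unstable sets, no density points, no martingale or ergodic theorem, no Egorov argument and no transfer operator. It works directly with the two-sided system, and its only approximation is that of a set of finite measure by finitely many rectangles.

The ingredients are classical. The textbook proof that a Bernoulli shift is ergodic approximates an invariant set $A$ by cylinders, shifts the approximation, and concludes that $\mu(A)=\mu(A)^2$. First-return maps are due to Kakutani [K1], and are a standard way to carry finite-measure arguments over to infinite measure; see for example [Z].

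The observation that joins them is that **returns to a set $\Omega\times K$ read only future symbols in forward time, and only past symbols in backward time**. The textbook proof therefore works with the first-return map in place of the shift. I have not found this proof, or the corrected infinite-measure statement, in the literature.

## 2. Proof of Theorem 1

Call a subset of $\Omega\times Y$ a *future set* if it is measurable with respect to $(y,\omega_0,\omega_1,\dots)$. Call it a *past set* if it is measurable with respect to $(y,\omega_0,\omega_{-1},\dots)$. For $D\subset\Omega\times Y$, define $q_D:S\times Y\to[0,1]$ by

$$q_D(j,y)=\mu\{\omega\in[j]:(\omega,y)\in D\}/\pi_j .$$

Write $\|\cdot\|$ for the norm of $L^1(\pi\times\nu)$. Fubini's theorem gives

$$\|q_D-q_{D'}\|\le m(D\triangle D').\tag{3}$$

The Markov property says that past and future are independent given $\omega_0$. Applied for each fixed $y$, it gives

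$$q_{D^+\cap D^-}=q_{D^+}\,q_{D^-}\quad\text{for a future set }D^+\text{ and a past set }D^-.\tag{4}$$

### Proof of (a)

Let $A$ be $F$-invariant. We show that $q_A=q_A^2$. Fix $K\subset Y$ of finite measure, and put $E=\Omega\times K$ and $D=A\cap E$.

**Step 1: the first-return map.** The points of $E$ that never return to $E$ under $F$ form a wandering set. So do those that never return under $F^{-1}$. After we discard the orbits of these two null sets, the first-return map $T:E\to E$ of $F$ is a bijection, and its inverse is the first-return map of $F^{-1}$. On the set where the return time is $r$, we have $T=F^r$. Hence $T$ preserves both the measure $m|_E$ and the set $D$.

**Step 2: moving an approximation into the future and the past.** Let $\varepsilon>0$. The subsets of $E$ that depend only on $y$ and finitely many symbols form a generating algebra, and $m(E)<\infty$. So there are $n\ge1$ and $C\subset E$, depending only on $y,\omega_{-n},\dots,\omega_n$, with $m(D\triangle C)<\varepsilon$. Put

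$$C^+=T^{-n}C,\qquad C^-=T^{n}C.$$

By Step 1, $m(D\triangle C^\pm)<\varepsilon$.

We claim that $C^+$ is a future set. Write $F^k(\omega,y)=(\sigma^k\omega,y_k)$. For $k\ge0$, the point $y_k$ is a function of $y,\omega_0,\dots,\omega_{k-1}$. Let $\tau$, defined on $E$, be the time of the $n$-th return to $E$. Since $\tau\ge n$,

$$C^+=\bigcup_{r\ge n}\big(\{\tau=r\}\cap F^{-r}C\big).$$

The set $\{\tau=r\}$ depends only on which of $y_0,\dots,y_r$ lie in $K$. The set $F^{-r}C$ depends only on $y_r,\omega_{r-n},\dots,\omega_{r+n}$, and $r-n\ge0$. This proves the claim.

The same argument for $F^{-1}$ shows that $C^-$ is a past set. Indeed, $y_{-k}$ is a function of $y,\omega_{-1},\dots,\omega_{-k}$, and $F^rC$ depends only on $y_{-r},\omega_{-r-n},\dots,\omega_{-r+n}$.

**Step 3: independence.** We have $m(D\triangle(C^+\cap C^-))<2\varepsilon$. By (4), (3) and $0\le q\le1$,

$$\|q_D-q_D^2\|\le\|q_D-q_{C^+\cap C^-}\|+\|q_{C^+}q_{C^-}-q_D^2\|<2\varepsilon+2\varepsilon.$$

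Since $\varepsilon$ is arbitrary, $q_D\in\{0,1\}$ almost everywhere. Now $q_D=q_A$ on $S\times K$, and countably many sets $K$ cover $Y$. So $q_A\in\{0,1\}$ almost everywhere, which means that

$$A=\bigcup_j[j]\times B_j,\qquad B_j=\{y:q_A(j,y)=1\}.$$

Finally, let $A$ be any set of the form $\bigcup_j[j]\times B_j$. Over the cylinder $\{\omega_0=i,\ \omega_1=j\}$, which has measure $\pi_ip_{ij}$, the fibre of $A$ is $B_i$ and the fibre of $F^{-1}A$ is $\Phi_i^{-1}B_j$. So $A$ is invariant exactly when (2) holds. ∎

### Proof of (b)

If $j$ and $j'$ have a common predecessor $i$, then (2) gives $B_j=\Phi_iB_i=B_{j'}$. By strict irreducibility, all the $B_j$ coincide. So the $F$-invariant sets are exactly the sets $\Omega\times B$ with $\Phi_iB=B$ for every $i$. ∎

### Proof of (c)

If (2) holds, then $B_j=\Phi_\gamma B_o$ for every path $\gamma$ from $o$ to $j$. Hence $B_o$ is invariant under the family in (c). By irreducibility, $\bigcup_j[j]\times B_j$ is trivial exactly when $B_o$ is.

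Conversely, let $B$ be invariant under that family. Put $B_j=\Phi_\gamma B$, where $\gamma$ is any path from $o$ to $j$. This does not depend on $\gamma$, because $\Phi_\delta\Phi_\gamma B=B$ for a fixed path $\delta$ from $j$ to $o$. We have $B_o=B$, and extending $\gamma$ by one transition gives (2). ∎

## 3. Strict irreducibility cannot be removed

**Proof of Proposition 2.** Let $U\ne S$ be a component of the common-predecessor graph, and let $c=\mathbf 1_U$. The function $c$ takes the same value, say $c^+(i)$, on all successors of a state $i$. Define

$$\Phi_i=R^{\,c^+(i)-c(i)}.$$

By irreducibility, some transition leads from $S\setminus U$ into $U$. So some $\Phi_i$ equals $R$, and the family is ergodic.

The automorphism $J(\omega,y)=(\omega,R^{-c(\omega_0)}y)$ preserves $m$. Since $c(\omega_1)=c^+(\omega_0)$,

$$JF(\omega,y)=(\sigma\omega,R^{-c(\omega_0)}y)=(\sigma\times\mathrm{id})J(\omega,y).$$

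Thus $F$ is isomorphic to $\sigma\times\mathrm{id}$. This map leaves every set $\Omega\times K$ invariant, so it is not ergodic. It is conservative, because countably many invariant sets of finite measure cover the space. ∎

Example (1) is the case $U=\{2\}$.

**The gap in [CLP].** Lemma 3.1 there asserts, for every $n$, that if a section $A_y=\{\omega:(\omega,y)\in A\}$ of an invariant set meets $\{\omega_n=j\}$ in positive measure, then it contains that cylinder. The lemma is then applied with $n\ge1$. But the stable half of its proof requires $n\le0$. Otherwise $\omega_0$ need not be constant on the stable set $\{\omega:\omega_i=\hat\omega_i\text{ for }i\ge n\}$, and different fibre maps act on different parts of it.

Concretely, in (1) let $R$ be an irrational rotation, $B$ a half-circle and $A=J^{-1}(\Omega\times B)$. For $y\in RB\setminus B$ we have $A_y=[2]$. This meets $\{\omega_1=0\}$ in positive measure and does not contain it.

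## 4. Consequences

The two classical theorems quoted in this section play no part in the proofs above.

### Real extensions

The following deductions are those of [CLP]. They use Atkinson's theorem [At]: if $H$ is an ergodic automorphism of a non-atomic standard probability space, and $\psi$ is integrable with mean zero, then $(z,t)\mapsto(Hz,t+\psi(z))$ is conservative.

**Corollary 3** ([CLP, Corollary 1.3], with the corrected hypothesis). *Let $S$ be finite and $P$ strictly irreducible. Let $\{T_i\}$ be an ergodic family of measure-preserving automorphisms of a non-atomic standard probability space $X$. Let $\phi_i\in L^1(X)$ have mean zero, and put $\Phi_i(x,t)=(T_ix,t+\phi_i(x))$ on $X\times\mathbb R$. Then $F$ is ergodic if and only if $\{\Phi_i\}$ is ergodic.*

*Proof.* The map $H(\omega,x)=(\sigma\omega,T_{\omega_0}x)$ preserves a probability, so it is conservative. It is ergodic by Theorem 1(b). Atkinson's theorem with $\psi(\omega,x)=\phi_{\omega_0}(x)$ shows that $F$ is conservative. Now apply Theorem 1(b) to $F$. ∎

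**Corollary 4** ([CLP, Theorem 1.1]). *Let $\mu$ be a Bernoulli measure on $\{0,1\}^{\mathbb Z}$ with positive weights. Let $T_0,T_1$ be measure-preserving automorphisms of $X$, with $T_0$ ergodic, and let $\phi\in L^1(X)$ have mean zero. Then*

$$(\omega,x,t)\mapsto(\sigma\omega,T_{\omega_0}x,t+\omega_0\phi(x))$$

*is ergodic if and only if the closed subgroup $G$ generated by the essential image of $\phi$ is $\mathbb R$.*

*Proof.* Apply Corollary 3 with $\phi_0=0$ and $\phi_1=\phi$. Since $T_0$ is ergodic, the $\Phi_0$-invariant sets are the sets $X\times L$ with $L\subset\mathbb R$. Such a set is $\Phi_1$-invariant exactly when $\phi(x)$ lies in the group $\{s:L+s=L\}$ for almost every $x$. That group is closed, since translation is continuous in $L^1_{\rm loc}$. So the condition says that $L$ is invariant under $G$.

If $G=\mathbb R$, Fubini's theorem shows that $L$ is trivial. Otherwise $G\subset a\mathbb Z$ for some $a>0$, and $L=a\mathbb Z+[0,a/2]$ is non-trivial and $G$-invariant. ∎

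### Nonsingular fibre maps

**Corollary 5.** *Theorem 1 also holds when the $\Phi_i$ are only nonsingular automorphisms of a standard $\sigma$-finite space.*

*Proof.* For a nonsingular automorphism $V$ of a standard space $(Z,\lambda)$, put $V'=d(\lambda\circ V)/d\lambda$. The map $\tilde V(z,t)=(Vz,t-\log V'(z))$ preserves $\lambda\times e^t\,dt$. Maharam's theorem [M] states that $\tilde V$ is conservative if $V$ is.

Since $F'(\omega,y)=\Phi_{\omega_0}'(y)$, the map $\tilde F$ is the skew product with the measure-preserving fibre maps $\tilde\Phi_i$. If $A$ is $F$-invariant, Theorem 1(a) applied to $\tilde F$ and $A\times\mathbb R$ gives $q_A\in\{0,1\}$ almost everywhere. From that point on, Section 2 uses only that the $\Phi_i^{\pm1}$ preserve null sets. ∎
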